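\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Efficient equidistribution: a short proof]{A short proof of efficient equidistribution for periodic nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Leng's equidistribution theorem for periodic nilsequences, in every step and degree, with exponents polynomial in the dimension. The proof is a single induction on the degree. The Diophantine analysis of bracket polynomials is replaced by the observation that small group elements which shift a periodic orbit along itself must commute.
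\end{abstract}
\maketitle

\section{Introduction}
The quantitative equidistribution theory of Green and Tao \cite{GT12} describes a polynomial orbit on a nilmanifold by removing one dimension at a time. The resulting exponents grow exponentially with the dimension \cite{TT21}. Leng \cite{Len1,Len2} showed that polynomial exponents suffice if one studies a single test function with a vertical frequency. Informally, his theorem says that \emph{an $s$-step nilsequence with a vertical frequency and a large mean is really of step at most $s-1$}. It underlies the quasi-polynomial inverse theorem for the Gowers norms \cite{LSS24} and recent work on primes in short intervals \cite{Ter26}.

In \cite{Len1}, the periodic form of the theorem is proved directly for two-step groups, and for general step it is deduced from the main theorem of \cite{Len2}. Here we prove it from first principles for every step.

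\subsection{Main results}
The following is \cite[Theorem 2]{Len1}. The terminology is recalled in Section~\ref{s:notation}.

\begin{theorem}[Leng]\label{t:main}
Fix a nilmanifold $G/\Gamma$ of dimension $d$, step $s$, degree $k$ and complexity at most $M$. Let $0<\delta<1/10$, let $N$ be prime, and let $F(g(n)\Gamma)$ be a nilsequence which is periodic modulo $N$ and satisfies
\begin{equation}\label{e:hyp}
\|F\|_{\mathrm{Lip}}\le M/\delta,\qquad |\E_{n\in\Z/N\Z}F(g(n)\Gamma)|\ge\delta .
\end{equation}
Assume that $F$ is a $G_{(s)}$-vertical character of frequency $\xi$. Put $R=(M/\delta)^{(2d)^{C}}$, where $C$ is a sufficiently large constant depending only on $k$. If $N>R$, then there are horizontal characters $\eta_1,\dots,\eta_r$ of size at most $R$, with $1\le r\le\dim G/[G,G]$, such that $\|\eta_i\circ g\|_{C^\infty[N]}=0$ for every $i$ and
\[
\xi([\dots[[w_1,w_2],w_3],\dots,w_s])=0\qquad\text{for all }w_1,\dots,w_s\in G':=\bigcap_{i=1}^r\ker\eta_i .
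\]
\end{theorem}

\begin{remark}
Some normalization of $F$ is necessary, and the statement in \cite{Len1} leaves it implicit. The Lipschitz bound is $1$ in the two-step cases of \cite{Len1} and $M$ in \cite{Len2}, and \eqref{e:hyp} covers both. We do not need the hypothesis $|\xi|\le M/\delta$ made there.
\end{remark}

We obtain Theorem~\ref{t:main} from a statement about arbitrary Lipschitz functions, which is better suited to induction.

\begin{theorem}\label{t:subgroup}
Make the assumptions of Theorem~\ref{t:main}, except that $F$ need not be a vertical character. If $N>R$, then there are $u,a\in G$ and a connected subgroup $K\le G$ such that
\[
g(n)\in uK\Gamma\quad\text{for all }n\in\Z,\qquad \int_{K/(K\cap\Gamma)}F(ax\Gamma)\,dx\ne0 .
\]
The Lie algebra of $K$ is spanned by integer combinations of the Mal'cev basis with coefficients at most $R$ in absolute value.
\end{theorem}

Our contribution is the proof. Variants of Theorem~\ref{t:main} for other central frequencies were already obtained by iterating Leng's theorem; see \cite{LSS24} and the introduction of \cite{Len2}. We do not treat the non-periodic and multiparameter theorem of \cite{Len2}, or the two applications in \cite{Len1}.

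\subsection{Discussion of the proof}
As in \cite{GT12} and \cite{Len2}, we begin by giving $F$ a frequency $\xi$ on the last term of the filtration and applying van der Corput's inequality. This produces, for many $h$, a biased nilsequence of lower degree along $(g(n+h),g(n))$. At this point \cite{Len2} separates two cases, according to whether differencing has lowered the step, and expands horizontal characters along the new sequence. The resulting conditions on $h$ are solved with a Vinogradov-type lemma and the refined bracket polynomial lemma, which is the main new ingredient of that paper.

We make no such expansion. Induction places the pair $(g(n+h),g(n))$, suitably translated, in a subgroup $K\le G\times G$, which is the same for a dense set of $h$. Modulo $I=\{x:(x,\mathrm{id})\in K\}$, the second coordinate of a point of $K$ determines the first. The second coordinate does not depend on $h$, so modulo $I$, \emph{shifting the orbit in time is the same as multiplying it by a group element}. By the pigeonhole principle we may take these elements to be small. Time shifts commute, so the commutators of these elements lie in the lattice, and being small they are trivial. Thus the orbit is linear and abelian modulo $I$. Since $\xi$ vanishes on the part of $I$ where it is defined, the degree has dropped, and a second use of the induction hypothesis finishes the proof.

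The argument needs no bracket polynomials, Weyl or Vinogradov estimates, or geometry of numbers. It also needs no Mal'cev bases for subgroups or quotients. Its inputs are the Baker--Campbell--Hausdorff formula, Cramer's rule and the Fej\'er kernel.

Several ingredients are borrowed. The vertical Fourier expansion and the filtered relative square (Lemmas~\ref{l:fourier} and~\ref{l:square}) come from \cite{GT12}. The principle of fixing one test function and finding a whole subgroup at once, so as to avoid induction on dimension, is Leng's. Removing a rational factor by a dilation modulo $N$ (Lemma~\ref{l:clear}) follows \cite[Lemma A.3]{Len1}; factorizations of periodic nilsequences were studied earlier by Candela and Sisask \cite{CS14}. The description of subgroups of a product is Goursat's lemma, and the use of small commutators in a discrete group goes back to Bieberbach and Zassenhaus.

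\subsection{Organization of the paper}
Section~\ref{s:notation} fixes notation. Section~\ref{s:one} states the inductive proposition and proves it in degree one. Section~\ref{s:general} contains the induction step, which is the new part of the argument. Section~\ref{s:deduce} deduces the two theorems. Four routine lemmas are proved in Appendix~\ref{s:aux}.

\section{Notation}\label{s:notation}
We write $e(t)=e^{2\pi it}$, $|\cdot|$ for the sup norm, and $\E_n$ for the average over $\Z/N\Z$. We use freely the correspondence between connected, simply connected nilpotent Lie groups and their Lie algebras \cite[Chapter 1]{CG90}. The first definition recalls the conventions of \cite{Len1,Len2} and is needed only in Section~\ref{s:deduce}.

\begin{definition}[Nilsequences]
A nilmanifold $G/\Gamma$ of degree $k$ and complexity at most $M$ comes with a filtration $G=G_0=G_1\supseteq\dots\supseteq G_{k+1}=\{\mathrm{id}\}$ and a basis $X_1,\dots,X_d$ of $\log G$. The structure constants are rationals of height at most $M$, and each $\log G_i$ is spanned by a final segment of the basis. The coordinates $\psi(\exp(t_1X_1)\cdots\exp(t_dX_d))=(t_1,\dots,t_d)$ identify $\Gamma$ with $\Z^d$. The norm $\|F\|_{\mathrm{Lip}}$ is the sup norm plus the Lipschitz constant. All we use about the metric is that the distance from $ux\Gamma$ to $x\Gamma$ is at most $|\psi(u)|$.

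A polynomial sequence has the form $g(n)=g_0g_1^{\binom n1}\cdots g_k^{\binom nk}$ with $g_i\in G_i$. The nilsequence $F(g(n)\Gamma)$ is periodic modulo $N$ if $g(n+N)\Gamma=g(n)\Gamma$ for all $n$. A horizontal character is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$, and its size is $\max_i|\eta(\exp X_i)|$. The condition $\|\eta\circ g\|_{C^\infty[N]}=0$ means that the coefficients of $n,\dots,n^k$ in $\eta(g(n))$ are integers. We write $G_{(i)}$ for the lower central series. The function $F$ is a $G_{(s)}$-vertical character of frequency $\xi$, a continuous homomorphism $G_{(s)}\to\R$, if $F(zx)=e(\xi(z))F(x)$ for $z\in G_{(s)}$.
\end{definition}

The proof takes place in exponential coordinates.

\begin{definition}[Models]
Fix $k\ge1$. A \emph{model} of dimension $d$ and size $Q\ge2$ consists of the following data.
\begin{itemize}
\item A Lie bracket on $G=\R^d$, nilpotent of step at most $k$, whose structure constants are rationals of height at most $Q$. We make $G$ a group by the Baker--Campbell--Hausdorff formula $xy=x+y+\frac12[x,y]+\cdots$.
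\item A subgroup $\Gamma$ with $q\Z^d\subseteq\Gamma\subseteq\Z^d$ for some positive integer $q\le Q$.
\end{itemize}
\end{definition}

In a model the identity is $0$, and $x^n=nx$. Square brackets denote Lie brackets. Connected subgroups are the same sets as subalgebras, and conjugation by $x$ is the linear map $e^{\ad x}$. If $I$ is an ideal of a subalgebra $L$, then $xI=Ix=x+I$ for $x\in L$. Two elements of the group $L/I$ commute if and only if their bracket vanishes.

\begin{definition}[Controlled quantities]
A quantity is \emph{controlled} if it is at most $Q^{(2d)^{O_k(1)}}$. A vector or matrix is controlled if its entries are controlled in absolute value. A subspace is controlled if it is spanned by controlled integer vectors, and a \emph{controlled subgroup} is a controlled subspace which is a subalgebra. The prime $N$ is \emph{large} if it exceeds a suitable controlled quantity.
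\end{definition}

Replacing $Q$ by a controlled quantity, or $d$ by $2d$, changes only the implied constants. We make such replacements $O_k(1)$ times. We record four elementary facts.
\begin{itemize}
\item[(F1)] By Cramer's rule, a subspace is controlled if and only if it is the kernel of a controlled integer matrix. Sums, intersections, coordinate projections and brackets of controlled subspaces are therefore controlled. At most $(2B+1)^{d^2}$ subspaces are spanned by integer vectors of norm at most $B$.
\item[(F2)] Let $V$ be a controlled subspace and $\phi$ a controlled integer matrix. By Cramer's rule, there is a controlled integer $D\ge1$ such that every integer point of $\phi(V)$ has a preimage in $V\cap D^{-1}\Z^d$.
\item[(F3)] Every point of a controlled subspace $V$ is the sum of a controlled vector in $V$ and a vector in $V\cap q\Z^d$. To see this, round its coefficients in a controlled basis contained in $q\Z^d$.
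\item[(F4)] The group law is a polynomial of degree at most $k$ with controlled coefficients. Hence it has a controlled Lipschitz constant on any ball about $0$ of controlled radius. Conjugation by a controlled element has controlled norm.
\end{itemize}

\begin{definition}[Adapted polynomials]
A \emph{filtration} $H_\bullet$ in a model is a sequence of subspaces $H=H_1\supseteq H_2\supseteq\cdots$ with $[H_i,H_l]\subseteq H_{i+l}$ and $H_{k+1}=0$. We do not require $H=G$. The filtration is controlled if all its terms are. A map $p\colon\Z\to G$ is \emph{adapted} to $H_\bullet$ if $p(n)=\sum_{i=1}^kn^ip_i$ with $p_i\in H_i$; in particular $p(0)=0$. It is \emph{periodic} if $p(n+N)\Gamma=p(n)\Gamma$ for all $n$.
\end{definition}

Adapted polynomials are closed under linear combinations and pointwise brackets, so they form a group under pointwise multiplication. They are also closed under dilations $n\mapsto tn$. For a subalgebra $K$, we write $K\cap H_\bullet$ for the filtration $(K\cap H_i)_i$.

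\begin{definition}[Test functions]
A \emph{test function} on a subalgebra $H$ is a function $F\colon H\to\C$ such that, for some controlled $B$,
\[
|F(x)|\le1,\qquad F(x\gamma)=F(x),\qquad |F(ux)-F(x)|\le B|u|\qquad(u,x\in H,\ \gamma\in H\cap\Gamma).
\]
It has \emph{degree at most $j$} for $H_\bullet$ if $F(zx)=F(x)$ for all $z\in H_{j+1}$ and $x\in H$.
\end{definition}

By (F4), if $u\in H$ is controlled, then $x\mapsto F(ux)$ is again a test function. For a controlled subgroup $K$, the space $K/(K\cap\Gamma)$ is compact by Lemma~\ref{l:domain}. We write $\int_K$ for integration against its invariant probability measure.

\begin{lemma}\label{l:vanish}
Let $\Phi$ be a test function on a controlled subgroup $K$ with $\int_K\Phi\ne0$. Suppose that $\Phi(zx)=e(\xi(z))\Phi(x)$ for all $z$ in a subspace $Z\subseteq K$, where $\xi$ is linear. Then $\xi(Z)=0$.
\end{lemma}
\begin{proof}
Invariance of the measure gives $e(\xi(z))=1$ on $Z$, and an integer-valued linear form is zero.
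\end{proof}

\section{The degree one case}\label{s:one}
We prove the following by induction on $j$, for all models simultaneously.

\begin{proposition}\label{p:main}
Let $1\le j\le k$ and let $N$ be a large prime. Let $H_\bullet$ be a controlled filtration in a model, $g$ a periodic polynomial adapted to $H_\bullet$, and $F$ a test function on $H$ of degree at most $j$. Suppose that $|\E_nF(g(n))|\ge1/B$ with $B$ controlled. Then there are a controlled subgroup $K\le H$, a polynomial $\kappa$ adapted to $K\cap H_\bullet$, and $a\in H$ such that
\[
g(n)\Gamma=\kappa(n)\Gamma\quad\text{for all }n,\qquad \int_KF(ax)\,dx\ne0 .
\]
\end{proposition}

We first make a reduction which applies to every $j$. Lemma~\ref{l:fourier} gives a weighted average $F^*$ of left translates of $F$ which satisfies the same hypotheses and has a frequency on $H_j$. If $\int_KF^*(ax)\,dx\ne0$, then $\int_KF(zax)\,dx\ne0$ for some $z\in H_j$ by Fubini's theorem. We may therefore replace $F$ by $F^*$ and assume that
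\begin{equation}\label{e:freq}
F(azx)=e(\xi(z))F(ax)\qquad(a,x\in H,\ z\in H_j).
\end{equation}
Here $\xi$ is a linear form on $\R^d$ which vanishes on $H_{j+1}$ and has rational coefficients of controlled height.

\begin{proof}[Proof of Proposition~\ref{p:main} for $j=1$]
By \eqref{e:freq}, $F(x)=e(\xi(x))F(0)$ on $H$, and $F(0)\ne0$. Since $\xi(H_2)=0$, we have $\xi(g(n))=\alpha n$ for some real $\alpha$. The sequence $e(\alpha n)$ is $N$-periodic and has nonzero mean, so $\alpha\in\Z$. The subspace $K=H\cap\ker\xi$ is controlled, and it is an ideal of $H$ because it contains $H_2$. Lemma~\ref{l:clear}, with $\phi$ an integer multiple of $\xi$, gives $t\equiv1\pmod N$ and $\kappa$ adapted to $K\cap H_\bullet$ such that $g(n)\Gamma=g(tn)\Gamma=\kappa(n)\Gamma$. Finally, $\int_KF=F(0)\ne0$.
\end{proof}

\section{The general periodic case}\label{s:general}
Let $j\ge2$, and assume \eqref{e:freq} and the case $j-1$ of Proposition~\ref{p:main}. We shall find a smaller filtration which still carries the orbit, and for which $F$ has degree at most $j-1$.

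\subsection{One subgroup for many shifts}
By periodicity,
\[
\E_h\E_nF(g(n+h))\overline{F(g(n))}=|\E_nF(g(n))|^2\ge B^{-2}.
\]
Hence the inner average has modulus at least $B^{-2}/2$ for at least $B^{-2}N/2$ values of $h\in\{0,\dots,N-1\}$. For each of them, use Lemma~\ref{l:domain}(a) to write $g(h)=u_h\gamma_h$ with $u_h\in H$ controlled and $\gamma_h\in H\cap\Gamma$. Put
\[
g^\square_h(n)=\bigl(u_h^{-1}g(n+h)\gamma_h^{-1},\,g(n)\bigr),\qquad \Phi_h(x,y)=F(u_hx)\overline{F(y)}.
\]
The inner average equals $\E_n\Phi_h(g^\square_h(n))$.

We work in the model $(G^2,\Gamma^2)$. The sequence $g^\square_h$ is periodic, and by Lemma~\ref{l:square} it is adapted to the controlled filtration
\[
H_i^\square=\{(x,y)\in H_i\times H_i: x-y\in H_{i+1}\}.
\]
By \eqref{e:freq}, the test function $\Phi_h$ is invariant under $H_j^\square$, so it has degree at most $j-1$. Apply the induction hypothesis for each $h$. By (F1), the number of subgroups that can arise is controlled. Thus there are a single controlled subgroup $K\le H_1^\square$ and a set $A_0\subseteq\{0,\dots,N-1\}$, with $N/|A_0|$ controlled, such that for $h\in A_0$,
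\begin{equation}\label{e:pair}
\bigl(u_h^{-1}g(n+h),\,g(n)\bigr)\Gamma^2=\kappa_h(n)\Gamma^2,\qquad \int_K\Phi_h(a_hx)\,dx\ne0 .
\end{equation}
Here $\kappa_h$ is periodic and adapted to $K\cap H^\square_\bullet$, and $a_h\in H_1^\square$.

Let $\pi,\pi'\colon G^2\to G$ be the two projections, and define the controlled subgroups
\[
L=\pi K,\qquad I=\{x:(x,0)\in K\},\qquad I'=\{y:(0,y)\in K\}.
\]
Since $K$ is a subalgebra, $I$ is an ideal of $L$, $I'$ is an ideal of $\pi'K$, and
\begin{equation}\label{e:goursat}
\text{for }(x,y)\in K,\qquad x\in I\iff y\in I'.
\end{equation}
Apply Lemma~\ref{l:vanish} to $x\mapsto\Phi_h(a_hx)$ with $Z=0\times(I'\cap H_j)$. In view of \eqref{e:freq}, it gives
\begin{equation}\label{e:kill}
\xi(I'\cap H_j)=0 .
\end{equation}

\subsection{Shifts act by translations}
Choose $0<\varepsilon<1$ with $1/\varepsilon$ controlled, small enough for the two applications of Lemma~\ref{l:domain}(b) below. These concern only $L$ and $I$, which have already been fixed.

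The $u_h$ lie in a ball of controlled radius. Cut this ball into a controlled number of small cubes, and keep a cube containing $u_h$ for as many $h\in A_0$ as possible. By (F4), we obtain $h_0\in A_0$, a set $A\subseteq A_0-h_0$ and a controlled integer $J$ such that
\[
|A|\ge N/J,\qquad |w_h|\le\varepsilon\quad(h\in A),\qquad\text{where }w_h:=u_{h_0}^{-1}u_{h_0+h}.
\]
The elements of $A$ are distinct modulo $N$. Write $\kappa=\kappa_{h_0}$ and $f=\pi\kappa$. Then $f$ takes values in $L$, and $f(n)\Gamma=u_{h_0}^{-1}g(n+h_0)\Gamma$. Let $\Lambda=I(L\cap\Gamma)$. This is a subgroup of $L$, and $\Lambda\subseteq I+\Z^d$.

\begin{lemma}\label{l:shift}
For $h\in A$ we have $w_h\in L$, and $w_hf(n)\Lambda=f(n+h)\Lambda$ for all $n$.
\end{lemma}
\begin{proof}
The first coordinate of \eqref{e:pair} gives
\begin{equation}\label{e:first}
\pi\kappa_{h_0+h}(n)\Gamma=w_h^{-1}f(n+h)\Gamma .
\end{equation}
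Taking $n=0$ shows that $w_h\in f(h)\Gamma\subseteq L\Gamma$. As $w_h$ is small, Lemma~\ref{l:domain}(b) gives $w_h\in L$.

The polynomial $p=\kappa^{-1}\kappa_{h_0+h}$ is adapted to $K\cap H^\square_\bullet$. The second coordinate of \eqref{e:pair} does not depend on $h$, so $\pi'p(n)\in\Gamma\subseteq\Z^d$. Apply Lemma~\ref{l:clear} with $\phi=\pi'$, whose kernel in $K$ is $I\times0$. We get $t\equiv1\pmod N$ with $\pi p(tn)\in I\Gamma$, that is,
\[
\pi\kappa_{h_0+h}(tn)\in f(tn)I\Gamma=If(tn)\Gamma .
\]
By periodicity and \eqref{e:first}, $w_h^{-1}f(n+h)\in If(n)\Gamma=f(n)I\Gamma$. Hence $f(n)^{-1}w_h^{-1}f(n+h)$ lies in $L\cap I\Gamma=\Lambda$.
\end{proof}

Starting from $f(0)=0$ and applying the lemma repeatedly, we find that
\begin{equation}\label{e:word}
w_{h_1}^{c_1}\cdots w_{h_l}^{c_l}\Lambda=f(c_1h_1+\dots+c_lh_l)\Lambda\qquad(h_i\in A,\ c_i\in\Z).
\end{equation}
In particular, the word on the left lies in $\Lambda$ whenever $N$ divides $\sum_ic_ih_i$.

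\subsection{The translations span a controlled abelian group}

\begin{lemma}\label{l:abelian}
The subspace $W=I+\operatorname{span}\{w_h:h\in A\}$ satisfies $[W,W]\subseteq I$ and is controlled.
\end{lemma}
\begin{proof}
For $h,h'\in A$, the commutator $w_hw_{h'}w_h^{-1}w_{h'}^{-1}$ lies in $\Lambda\subseteq I\Gamma$ by \eqref{e:word}. By (F4) its norm is at most a controlled multiple of $\varepsilon$, so it lies in $I$ by Lemma~\ref{l:domain}(b). The images of the $w_h$ in $L/I$ therefore commute, and $[W,W]\subseteq I$.

By (F3), there is a controlled $B_1$ such that every point of $I$ is within $B_1$ of $I\cap\Z^d$. Let $V$ be spanned by $I$ and by the integer vectors in $W$ of norm at most $3J+2+B_1$. This is a controlled subspace of $W$, and we claim that $V=W$.

Choose $h\in A$ for which $\rho=\dist(w_h,V)$ is maximal. The $J+1$ sets $A+3ch$, $0\le c\le J$, cannot be pairwise disjoint modulo $N$. So $N$ divides $3ch+h_1-h_2$ for some $1\le c\le J$ and $h_1,h_2\in A$. Since $W/I$ is abelian, \eqref{e:word} gives
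\[
v:=3c\,w_h+w_{h_1}-w_{h_2}\in\Lambda\subseteq I+\Z^d .
\]
Write $v=x+\lambda$ with $x\in I$, $|x|\le B_1$ and $\lambda\in\Z^d$. Then $\lambda\in W$ and $|\lambda|\le3J+2+B_1$, so $v\in V$. On the other hand,
\[
\dist(v,V)\ge3c\rho-2\rho\ge\rho .
\]
Hence $\rho=0$, which means that $V=W$.
\end{proof}

\subsection{Finishing the proof}
We transfer $W$ to the second coordinate by setting
\[
\tilde H_1=\pi'(K\cap\pi^{-1}W),\qquad \tilde H_i=I'\cap H_i\quad(i\ge2).
\]
These are controlled subspaces, with $I'\subseteq\tilde H_1$ and $\tilde H_i\subseteq H_i$. By Lemma~\ref{l:abelian} and \eqref{e:goursat}, $[\tilde H_1,\tilde H_1]\subseteq I'\cap H_2$. Since $I'$ is an ideal of $\pi'K$, it follows that $\tilde H_\bullet$ is a filtration. By \eqref{e:freq} and \eqref{e:kill}, the restriction of $F$ to $\tilde H_1$ has degree at most $j-1$ for $\tilde H_\bullet$.

It remains to represent the orbit by a polynomial adapted to $\tilde H_\bullet$. As $N$ is large, $|A|\ge2$, so some $h\in A$ has an inverse $\bar h$ modulo $N$. Since $w_h\in L$, we may choose $w=(w_h,w')\in K$, and then $w'\in\tilde H_1$. The polynomial
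\[
p(n)=w^{-n}\kappa(hn)
\]
is adapted to $K\cap H^\square_\bullet$. By \eqref{e:word}, $\pi p(n)=w_h^{-n}f(hn)\in\Lambda\subseteq I+\Z^d$.

Let $\phi_I$ be a controlled integer matrix with kernel $I$, and apply Lemma~\ref{l:clear} to $p$ with $\phi=\phi_I\circ\pi$. By \eqref{e:goursat}, the kernel of $\phi$ in $K$ is the ideal $I\times I'$. We get $t\equiv1\pmod N$ and $m$ adapted to $(I\times I')\cap H_\bullet^\square$ such that $\kappa(htn)\Gamma^2=w^{tn}m(n)\Gamma^2$. In the second coordinate this reads
\[
g(hn)\Gamma=(w')^{tn}m'(n)\Gamma,
\]
where $m'=\pi'm$ is adapted to $I'\cap H_\bullet$. Therefore $\tilde g(n)=(w')^{t\bar hn}m'(\bar hn)$ is adapted to $\tilde H_\bullet$, and $\tilde g(n)\Gamma=g(n)\Gamma$. In particular, $\tilde g$ is periodic and $F(\tilde g(n))=F(g(n))$.

Now apply the induction hypothesis to $\tilde H_\bullet$, $\tilde g$ and $F|_{\tilde H_1}$. Since $\tilde H_i\subseteq H_i$, the subgroup, polynomial and translation that it supplies also serve for $H_\bullet$, $g$ and $F$.

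We have used the case $j-1$ in two successive rounds, in dimensions $2d$ and $d$, each time with controlled data. As $j\le k$, all the implied constants depend only on $k$. This proves Proposition~\ref{p:main}.\qed

\begin{remark}
Suppose that $G$ is two-step, $H_\bullet$ is its lower central series, $H_2$ is one-dimensional, $j=2$ and $\xi(H_2)\ne0$. Then $I=I'=0$, so the $w_h$ shift the orbit $f(n)\Gamma$ itself and $W$ is an abelian subgroup. Its horizontal part plays the role of the isotropic subspace which \cite[Sections 3 and 4]{Len1} obtains from the refined bracket polynomial lemma.
\end{remark}

\section{Deduction of the main results}\label{s:deduce}
In this section, ``controlled'' refers to $Q=M/\delta$.

\begin{proof}[Proof of Theorem~\ref{t:subgroup}]
We first turn $G/\Gamma$ into a model. Identify $G$ with its Lie algebra, and the latter with $\R^d$ through $X_1,\dots,X_d$. Give the $l$th coordinate weight $i$ if $X_l\in G_i\setminus G_{i+1}$. The Baker--Campbell--Hausdorff formula for $d$ factors gives $\psi^{-1}(t)=t+P(t)$, where $P$ is a combination of brackets of between $2$ and $k$ of the vectors $t_lX_l$. Thus $P$ has degree at most $k$ and rational coefficients of controlled height. Its coordinates of weight $i$ depend only on coordinates of $t$ of smaller weight. Consequently $\psi(x)$ is obtained from $t=x$ by $k$ iterations of $t\mapsto x-P(t)$.

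Both $\psi$ and $\psi^{-1}$ are therefore polynomial maps of degree $O_k(1)$ without constant term. Their coefficients are controlled and have a controlled common denominator $q_0$. Since $\psi(\Gamma)=\Z^d$, we get $q_0\Z^d\subseteq\Gamma\subseteq q_0^{-1}\Z^d$. In the basis $X_l/q_0$, which we use from now on, $(G,\Gamma)$ is a model of controlled size with $q=q_0^2$, and $G_\bullet$ is a controlled filtration. Moreover, $|\psi(u)|$ is at most a controlled multiple of $|u|$ when $|u|\le1$. Hence $x\mapsto Q^{-1}F(x\Gamma)$ is a test function, the required estimate being trivial when $|u|>1$.

By Lemma~\ref{l:domain}(a), write $g(0)=u\gamma$ with $u$ controlled and $\gamma\in\Gamma$. For $i\ge1$ the polynomial $g_i^{\binom ni}=\binom ni g_i$ is adapted to $G_\bullet$. Hence so is
\[
g^*(n)=\gamma g(0)^{-1}g(n)\gamma^{-1}=u^{-1}g(n)\gamma^{-1}.
\]
We have $g(n)\Gamma=ug^*(n)\Gamma$, so $g^*$ is periodic. Proposition~\ref{p:main} with $j=k$, applied to $g^*$ and the test function $x\mapsto Q^{-1}F(ux\Gamma)$, gives the theorem.
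\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Keep the model above, and take $u$, $a$ and the controlled subgroup $K$ just constructed. Since $G_{(s)}$ is central, Lemma~\ref{l:vanish} gives
\begin{equation}\label{e:top}
\xi(K\cap G_{(s)})=0 .
\end{equation}
(Only invariance of the measure is used in that lemma, so the size of $a$ is irrelevant. The same applies to $a_h$ in Section~\ref{s:general}.)

The subspace $G'=K+[G,G]$ is controlled. By (F1), it is the common kernel of linearly independent controlled integer forms $\eta_1,\dots,\eta_r$, where $r\le\dim G/[G,G]$. If $G'=G$, we take $r=1$ and $\eta_1=0$ instead. Multiply each form by $k!$. The $\eta_i$ vanish on $[G,G]$ and map $\Gamma$ into $k!\Z$, so they are horizontal characters of controlled size.

As $g(n)\in uK\Gamma$, the polynomial $\eta_i(g(n))-\eta_i(u)$ takes values in $k!\Z$. Its degree is at most $k$, so its coefficients are integers. That is, $\|\eta_i\circ g\|_{C^\infty[N]}=0$.

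Finally, in an $s$-step group the iterated group commutator of $w_1,\dots,w_s$ equals their iterated Lie bracket. This is multilinear, and vanishes if any argument lies in $[G,G]$. For $w_1,\dots,w_s\in G'$ it therefore lies in $K\cap G_{(s)}$, where $\xi$ vanishes by \eqref{e:top}. This also shows that $G'=G$ can occur only when $\xi=0$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{s:aux}
Throughout this appendix we work in a model and use only the definitions and the facts (F1)--(F4). Versions of these lemmas appear in \cite{GT12,Len1,Len2}. In exponential coordinates their proofs are short.

\begin{lemma}[Fundamental domains and discreteness]\label{l:domain}
Let $K$ be a controlled subgroup.
\begin{itemize}
\item[(a)] Every $x\in K$ equals $u\gamma$ with $u\in K$ controlled and $\gamma\in K\cap\Gamma$.
\item[(b)] There is a controlled $B$ such that every $w\in K\Gamma$ with $|w|\le1/B$ lies in $K$.
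\end{itemize}
\end{lemma}
\begin{proof}
(a) The terms $K_{(i)}$ of the lower central series are controlled by (F1). Start with $x_1=x$. Given $x_i\in K_{(i)}$, use (F3) to write $x_i=u_i+\lambda_i$ with $u_i\in K_{(i)}$ controlled and $\lambda_i\in K_{(i)}\cap q\Z^d$. Then $x_{i+1}:=u_i^{-1}x_i\lambda_i^{-1}\in K_{(i+1)}$. Since $x_{k+1}=0$, we get $x=(u_1\cdots u_k)(\lambda_k\cdots\lambda_1)$.

(b) By (a), $w=u\gamma$ with $u\in K$ controlled and $\gamma\in\Gamma$. By (F4), $\gamma=u^{-1}w$ differs from $u^{-1}\in K$ by at most a controlled multiple of $|w|$. Write $K=\ker\phi$ with $\phi$ a controlled integer matrix. For a suitable $B$, the integer vector $\phi(\gamma)$ has norm less than $1$. Hence $\gamma\in K$, and so $w\in K$.
\end{proof}

\begin{lemma}[Clearing a rational factor]\label{l:clear}
Let $N$ be a large prime and $H_\bullet$ a controlled filtration. Let $\phi$ be a controlled integer matrix such that $I=H\cap\ker\phi$ is an ideal of $H$. Suppose that $p$ is adapted to $H_\bullet$ and that $\phi(p(n))$ is an integer vector for every $n\in\Z$. Then there are an integer $t\equiv1\pmod N$ and a polynomial $m$ adapted to $I\cap H_\bullet$ such that $p(tn)\Gamma=m(n)\Gamma$ for all $n$.
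\end{lemma}
\begin{proof}
Write $p(n)=\sum_in^ip_i$. Since $\phi\circ p$ is integer-valued of degree at most $k$, each $k!\,\phi(p_i)$ is an integer vector. By (F2), there are a controlled integer $D$ and vectors $\sigma_i\in H_i\cap D^{-1}\Z^d$ with $\phi(\sigma_i)=\phi(p_i)$. The polynomial $\sigma(n)=\sum_in^i\sigma_i$ is adapted to $H_\bullet$, and $p(n)-\sigma(n)\in I$.

As $N>qD$ is prime, there is a multiple $t$ of $qD$ with $t\equiv1\pmod N$. Then $\sigma(tn)\in q\Z^d\subseteq\Gamma$. Take $m(n)=p(tn)\sigma(tn)^{-1}$. It is adapted to $H_\bullet$ and has values in $I$, so its coefficients lie in $I$.
\end{proof}

\begin{lemma}[Choosing a frequency]\label{l:fourier}
Let $H_\bullet$, $g$, $F$ and $j$ satisfy the hypotheses of Proposition~\ref{p:main}. Then these hypotheses also hold for a function of the form
\[
F^*(x)=\int_{[0,1]^r}F(z_\theta x)e(-\nu\cdot\theta)\,d\theta,\qquad z_\theta\in H_j,
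\]
which satisfies \eqref{e:freq} for a linear form $\xi$ vanishing on $H_{j+1}$, with rational coefficients of controlled height.
\end{lemma}
\begin{proof}
The function $F$ descends to $H/H_{j+1}$, in which $H_j/H_{j+1}$ is central. Choose controlled vectors $b_1,\dots,b_r\in H_j\cap q\Z^d$ forming a basis of $H_j/H_{j+1}$, and put $z_\theta=\sum_i\theta_ib_i$. Since $b_i\in\Gamma$, centrality shows that $F(z_\theta x)$ is $\Z^r$-periodic in $\theta$. It also shows that, for every $\nu\in\Z^r$, the function $F^*$ is a test function of degree at most $j$ satisfying \eqref{e:freq}. Here $\xi$ is any linear form with $\xi(b_i)=\nu_i$ and $\xi(H_{j+1})=0$.

To choose $\nu$, let $\varphi(\theta)=\E_nF(z_\theta g(n))$, so that $\widehat\varphi(\nu)=\E_nF^*(g(n))$. We have $|\varphi(0)|\ge1/B$, and $\varphi$ has a controlled Lipschitz constant $B'$. The Fej\'er kernel of order $T$ on $\R/\Z$ has first absolute moment $O(T^{-1/2})$. Convolving with it in each variable gives
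\[
\varphi(0)=\sum_{|\nu|<T}\widehat\varphi(\nu)\prod_{i=1}^r\Bigl(1-\frac{|\nu_i|}{T}\Bigr)+O(rB'T^{-1/2}).
\]
For a controlled $T$ the error is at most $1/(2B)$. Hence some $\nu$ with $|\nu|<T$ has $|\widehat\varphi(\nu)|\ge(2T)^{-r}/(2B)$. For this $\nu$, Cramer's rule supplies a form $\xi$ of controlled height.
\end{proof}

\begin{lemma}[The relative square]\label{l:square}
Let $H_\bullet$ be a controlled filtration. Then $H_i^\square=\{(x,y)\in H_i\times H_i:x-y\in H_{i+1}\}$ defines a controlled filtration in $G^2$. If $g$ is adapted to $H_\bullet$ and $g(h)=u\gamma$ with $u,\gamma\in H$, then $n\mapsto(u^{-1}g(n+h)\gamma^{-1},g(n))$ is adapted to $H^\square_\bullet$.
\end{lemma}
\begin{proof}
The first claim follows from (F1) and the identity $[x,x']-[y,y']=[x-y,x']+[y,x'-y']$.

For the second, regard $h$ as a variable. The polynomials $\sum_{i+l\ge1}n^ih^lc_{il}$ with $c_{il}\in H_{i+l}$ form a nilpotent Lie algebra, and hence a group. So $g(h)^{-1}g(n+h)$ is such a polynomial. It vanishes at $n=0$ and equals $g(n)$ at $h=0$. For fixed $h$, its coefficient of $n^i$ therefore lies in $H_i$ and agrees with that of $g$ modulo $H_{i+1}$. Conjugation by $\gamma$ is linear, preserves $H_i$ and acts trivially on $H_i/H_{i+1}$. Hence the same is true of
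\[
\gamma g(h)^{-1}g(n+h)\gamma^{-1}=u^{-1}g(n+h)\gamma^{-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{CS14} P. Candela and O. Sisask, \emph{Convergence results for systems of linear forms on cyclic groups, and periodic nilsequences}, SIAM J. Discrete Math. \textbf{28} (2014), 786--810.

\bibitem{CG90} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part 1: Basic theory and examples}, Cambridge University Press, 1990.

\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{Len1} J. Leng, \emph{Efficient equidistribution of periodic nilsequences and applications}, arXiv:2306.13820.

\bibitem{Len2} J. Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem{LSS24} J. Leng, A. Sah and M. Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.

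\bibitem{TT21} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{Ter26} J. Ter\"av\"ainen, \emph{Quantitative Gowers uniformity of the primes in intervals of length $X^{5/8+\varepsilon}$}, arXiv:2610.03707.

\end{thebibliography}
\end{document}
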